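\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ff}[2]{#1(\!\langle #2\rangle\!)}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{On the elementary theory of the free skew field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent {\bf Abstract.} We solve Tarski's problems and Hilbert's tenth
problem for free skew fields over an arbitrary field. Two noncommutative free
skew fields are elementarily equivalent if and only if their ranks are equal or
both infinite, and their centres have the same weak second-order theory. No
algorithm decides whether an equation has a solution in such a skew field. Among
the skew fields finitely generated over their centres, a single sentence singles
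out the free ones of a given rank. The proofs rest on two results of independent
interest: a criterion for two-sided divisibility over $F(y)\otimes_FF(y)$, and an
interpolation theorem which stores any finite sequence in two elements.

\section{\bf Introduction and main results}

\noindent Tarski's celebrated questions on free groups were answered by
Kharlampovich and Myasnikov \cite{KM1} and by Sela \cite{Se}: all non-abelian
free groups have the same first-order theory, and by \cite{KM1} this theory is
decidable. Equations in free groups had been shown to be decidable by Makanin
\cite{Mak}. For the free associative algebra $F\langle X\rangle$ over a field
$F$, Kharlampovich and Myasnikov \cite{KM2, KM3} obtained the opposite answers,
and in \cite{KM4} they treated group algebras of free groups. We consider the
free skew field $\ff FX$, the universal skew field of fractions of
$F\langle X\rangle$. The number $|X|$ is its \emph{rank}. Its word problem was
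solved by Cohn \cite{C1}.

\medskip

\noindent {\bf The Tarski and Hilbert Problems for Free Skew Fields.} Which free
skew fields are elementarily equivalent? Is the first-order theory of $\ff FX$
decidable? Is there an algorithm which decides whether an equation has a
solution in $\ff FX$?

\medskip

\noindent For $|X|=1$ these are questions about the commutative field $F(t)$. For
$|X|\ge2$ the centralizer of a generator is a copy of $F(t)$. Hence the last two
answers are negative when $F$ is formally real, by Denef \cite{De}, or finite, by
Pheidas \cite{Ph} and Videla \cite{Vi}. For $F=\mathbb C$ this route leads only to
the notoriously difficult case of $\mathbb C(t)$. We know of no earlier answer to
the first question, over any field. The methods of \cite{KM2, KM3} rely on
divisibility and on centralizers being polynomial rings. In a skew field
divisibility is trivial, and Derksen and Vol\v ci\v c \cite{DV} recently showed
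that centralizers in $\ff FX$ need not even be rational function fields.

\medskip

\noindent We answer all three questions, for every $F$. From now on $|X|\ge2$,
$D=\ff FX$, and $x,y$ are two distinct elements of $X$. First-order formulas are
in the language $0,1,+,-,\cdot$ of rings. \emph{Weak second-order logic} also
allows quantifiers over finite relations of any arity.

\begin{theorem}\label{tarski}
Let $F,F'$ be fields and $|X|,|X'|\ge2$. Then $\ff FX$ and $\ff{F'}{X'}$ are
elementarily equivalent if and only if both of the following hold:
\begin{itemize}
\item $X$ and $X'$ have the same finite number of elements, or are both infinite;
\item $F$ and $F'$ satisfy the same weak second-order sentences.
\end{itemize}
\end{theorem}

\begin{theorem}\label{hilbert}
There is no algorithm which decides, for $P\in\Z\langle x,y,z_1,\dots,z_n\rangle$
with $n$ arbitrary, whether $P=0$ has a solution $z_1,\dots,z_n\in D$. The
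first-order theory of $D$ is undecidable.
\end{theorem}

\noindent Theorem \ref{tarski} will be derived from the fact that first-order
logic can speak about the finite subsets of $D$.

\begin{theorem}\label{finite}
For each $k\ge1$ there is a first-order formula $\varphi_k(t_1,\dots,t_k;\bar p)$,
independent of $F$ and $X$, such that the sets it defines in $D$, as the
parameters $\bar p$ vary, are exactly the finite subsets of $D^k$.
\end{theorem}

\begin{corollary}
Free skew fields of different finite ranks $\ge2$ are never elementarily
equivalent. The free skew fields of rank two over $\overline{\mathbb Q}$ and over
$\mathbb C$ are not elementarily equivalent, although their centres are.
\end{corollary}

\begin{proof}
Apply Theorem \ref{tarski}. For the second assertion, note that a weak
second-order sentence can say that every element is algebraic over the prime field.
\end{proof}

\noindent The theory of $D$ also separates it from the skew fields which are not
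free. Part b) below is an analogue of the results of Dittmann and Pop \cite{DP} on
finitely generated commutative fields. Generation always means generation as a
skew field.

\begin{theorem}\label{axiom}
a) For each $m\ge2$ there is a first-order sentence $\sigma_m$ with the following
property. A skew field finitely generated over its centre satisfies $\sigma_m$ if
and only if it is free of rank $m$ over its centre.

\noindent b) If $F$ is a finitely generated field and $X$ is finite, then some
first-order sentence holds in $D$ and, up to isomorphism, in no other finitely
generated skew field.
\end{theorem}

\noindent Two algebraic results carry the proofs. Put $Q=F(y)\subset D$ and
$R=Q\otimes_FQ$. The commutative domain $R$ acts on $D$ by
$(a\otimes b)\cdot z=azb$.

\begin{theorem}[on two-sided divisibility]\label{sandwich}
a) The centralizer of $y$ in $D$ is $Q$, and the centre of $D$ is $F$.

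\noindent b) Let $\pi,\rho\in R$. The equation $\pi\cdot z=\rho\cdot x$ has a
solution $z\in D$ if and only if $\pi$ divides $\rho$ in $R$.
\end{theorem}

\noindent For $i\ge1$ put $V_i=\{y^iz-zy: z\in D\}$. We say that a pair
$(u,v)\in D^2$ \emph{has the value $d$ at $i$} if
\[
u-d\in V_i\qquad\text{and}\qquad v-x^{-1}dx^2\in V_i .
\]

\begin{theorem}[on interpolation]\label{interpolation}
A pair has at most one value at each $i\ge1$. For any $d_1,\dots,d_N\in D$ there
is a pair which has the value $d_i$ at $i$ for $i=1,\dots,N$.
\end{theorem}

\begin{remark}
The idea behind these two theorems comes from the work of Belov-Kanel and Yu
\cite{BY} on lifting the Nagata automorphism. They absorb one variable into a
coefficient field $Q$ and follow separately the coefficients standing to the left
of, between, and to the right of the other variables. Their obstruction is a pole
which later operations cannot cancel. Here the left and right coefficients are the
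two factors of $R$. Theorem \ref{sandwich} says that a pole of $\rho/\pi$ cannot be
removed even by using all of $D$. Theorem \ref{interpolation} stores data along
the possible poles $y^i\otimes1=1\otimes y$. We use this idea, but none of the
statements of \cite{BY}.
\end{remark}

\section{\bf Proofs}

\noindent We quote three known facts. An $n\times n$ matrix over
$F\langle X\rangle$ is \emph{full} if it is not the product of an
$n\times(n-1)$ matrix and an $(n-1)\times n$ matrix over $F\langle X\rangle$.

\begin{itemize}
\item[(A)] A square matrix over $F\langle X\rangle$ is invertible over $D$ if and
only if it is full. Every homomorphism of $F\langle X\rangle$ which inverts all
full matrices extends uniquely to $D$. Every element of $D$ has the form
$\alpha L^{-1}\beta$, with $L$ full, $\alpha$ a row and $\beta$ a column over
$F\langle X\rangle$ \cite[Chapter 7]{C3}.
\item[(B)] Let $G$ be the free group on $X$, with any two-sided invariant order. In
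the skew field of Malcev--Neumann series over $G$, the skew subfield generated by
$F$ and $G$ is $\ff FX$ (Lewin \cite{Le}).
\item[(C)] Free skew fields over $F$ of different finite ranks are not isomorphic
over $F$ \cite[Theorem 5.8.11 and Corollary 5.8.14]{C2}.
\end{itemize}

\noindent Fact (B) applies also to any subgroup $H\subset G$. Thus $F$ and $H$
generate a skew subfield $D(H)$ which is free on any basis of $H$. Consequently,
every injective endomorphism of $H$ extends to an $F$-endomorphism of $D(H)$.

Make $D\otimes_FD$ a bimodule by $a(u\otimes v)b=au\otimes vb$. For $t\in X$ there
is a unique $F$-linear derivation
\[
\partial_t:D\to D\otimes_FD,\qquad
\partial_tt=1\otimes1,\qquad \partial_ts=0\quad(s\in X\setminus\{t\}).
\]
Indeed, the corresponding homomorphism from $F\langle X\rangle$ to the triangular
ring $\left(\begin{smallmatrix}D&D\otimes D\\0&D\end{smallmatrix}\right)$ inverts
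all full matrices, so (A) applies.

\medskip

\noindent {\bf Proof of Theorem \ref{sandwich}.} Choose a left $Q$-basis and a
right $Q$-basis of $D$, both containing $1$. Their tensor products form a basis of
$D\otimes_FD$ as an $R$-module, and this basis contains $1\otimes1$. For $t\ne y$
the derivation $\partial_t$ vanishes on $Q$, so it is $R$-linear.

We begin with b). If $\rho=\pi\tau$, take $z=\tau\cdot x$. Conversely, applying
$\partial_x$ to $\pi\cdot z=\rho\cdot x$ gives
$\pi\cdot\partial_xz=\rho\cdot(1\otimes1)$. Comparing the coefficients of the basis
element $1\otimes1$, we see that $\pi$ divides $\rho$.

For a), let $yz=zy$. If $t\ne y$, then $(y\otimes1-1\otimes y)\cdot\partial_tz=0$.
Since $R$ is a domain, $\partial_tz=0$. Consider the derivation
\[
\delta:D\to D\otimes_QD,\qquad \delta(w)=w\otimes1-1\otimes w,
\]
and let $\lambda_t:D\otimes_FD\to D\otimes_QD$ be the bimodule map sending
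$1\otimes1$ to $\delta(t)$. The derivations $\delta$ and
$\sum_{t\ne y}\lambda_t\partial_t$ agree on $X$, hence on $D$. So
$z\otimes1=1\otimes z$ in $D\otimes_QD$. This forces $z\in Q$, since otherwise $1$
and $z$ would belong to a right $Q$-basis of $D$. If $z$ is central, then moreover
$(z\otimes1-1\otimes z)\cdot x=0$. By b) with $\pi=0$ we get
$z\otimes1=1\otimes z$ in $R$, that is, $z\in F$. \qed

\medskip

\noindent {\bf Definition.} A subset of $D^k$ is \emph{Diophantine} if it is
defined by a formula built from polynomial equations with coefficients in
$\Z\langle x,y\rangle$ by means of conjunctions, disjunctions and existential
quantifiers. The condition $a\ne0$ is Diophantine, being equivalent to
$\exists b\ (ab=1)$.

\begin{lemma}[on composition]\label{composition}
Let $f,g,h\in Q$ and $g\notin F$. Then $h(y)=f(g(y))$ if and only if the equation
\[
yz-zg=fx-xh
\]
has a solution $z\in D$.
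\end{lemma}

\begin{proof}
Identify $Q$ with $1\otimes Q$ and put $T=y\otimes1$. Then $R$ is the localization
of $Q[T]$ at the nonzero elements of $F[T]$. Since $g$ is transcendental over $F$,
the substitution $T\mapsto g$ extends to a homomorphism $R\to Q$. Its kernel is
generated by $\pi=y\otimes1-1\otimes g$, and it sends $\rho=f\otimes1-1\otimes h$
to $f(g)-h$. Now apply Theorem \ref{sandwich} b).
\end{proof}

\begin{lemma}[on powers]\label{powers}
The sets
\[
\{y^n\},\qquad\{(y^n,y^m,y^{n+m})\},\qquad\{(y^n,y^m,y^{nm})\}
\qquad(n,m\in\Z)
\]
are Diophantine, by formulas which do not depend on $F$ and $X$.
\end{lemma}

\begin{proof}
By Theorem \ref{sandwich} a) and Lemma \ref{composition}, the conditions
\[
f\in Q,\qquad f\ne0,\qquad f(y^2)=f^2,\qquad f(y^3)=f^3
\]
together define a Diophantine set. Every power of $y$ satisfies them. Conversely,
let $f$ satisfy them, and choose $\ell\in\{2,3\}$ different from the
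characteristic. Let $s$ be the number of points of $\overline F\setminus\{0\}$
which are zeros or poles of $f$. The corresponding numbers for $f(y^\ell)$ and
$f^\ell$ are $\ell s$ and $s$, so $s=0$. Hence $f=cy^n$ with $c\ne0$, and $c=c^2$
gives $c=1$.

For powers $f,g,h$ of $y$, the second set is given by $h=fg$. The third is given
by the condition that either $g=h=1$, or $g\ne1$ and $h=f(g)$. This is Diophantine
by Lemma \ref{composition}.
\end{proof}

\noindent For the next lemma we expand the elements of $D$ in powers of $x$. Let
$H$ be the kernel of the homomorphism $G\to\Z$ which counts the exponent of $x$. It
has the basis
\[
Y=\{x^ktx^{-k}: t\in X\setminus\{x\},\ k\in\Z\}.
\]
Put $y_k=x^kyx^{-k}$ and $D_0=D(H)=\ff FY$. Order $G$ first by the exponent of $x$,
and break ties by any fixed invariant order. Conjugation by $x$ preserves $D_0$, so
the series
\begin{equation}\label{laurent}
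\sum_{k\ge k_0}z_kx^k,\qquad z_k\in D_0,
\end{equation}
form a skew subfield of the Malcev--Neumann series. It contains $F$ and $G$, hence
$D$. Thus each element of $D$ has a unique expansion \eqref{laurent}.

\begin{lemma}[on separation]\label{separation}
For every $i\ge1$ we have $V_i\cap xV_ix^{-2}=0$.
\end{lemma}

\begin{proof}
An element $w$ of the intersection can be written as
\[
w=y_0^iz-zy_0=y_1^iz'-z'y_2,\qquad z,z'\in D.
\]
Fix $k$ and compare the coefficients of $x^k$:
\begin{equation}\label{component}
w_k=y_0^iz_k-z_ky_k=y_1^iz'_k-z'_ky_{k+2}.
\end{equation}
Take a permutation of $Y$ which sends $y_k$ to $y_0$ and $y_{k+2}$ to $y_1$, and
follow it by raising each element of $Y$ to the $i$-th power. This defines an
injective endomorphism of $H$, and hence an $F$-endomorphism $\theta$ of $D_0$ with
\[
\theta(y_k)=y_0^i,\qquad \theta(y_{k+2})=y_1^i.
\]
Define $\mu:D_0\otimes_FD_0\to D_0$ by $\mu(u\otimes v)=\theta(v)u$. Then
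\[
\mu\bigl(\theta(b)\,\omega-\omega\, b\bigr)=0
\qquad(b\in D_0,\ \omega\in D_0\otimes_FD_0),
\]
since for $\omega=u\otimes v$ both terms are sent to $\theta(v)\theta(b)u$.

Suppose $k\notin\{0,1\}$. The derivation $\partial=\partial_{y_k}$ of the free skew
field $D_0$ kills $y_0$, $y_1$ and $y_{k+2}$. Applying it to \eqref{component} gives
\[
\bigl(y_0^i\,\partial z_k-(\partial z_k)\,y_k\bigr)-z_k\otimes1
=y_1^i\,\partial z'_k-(\partial z'_k)\,y_{k+2}.
\]
The map $\mu$ kills the bracket and the right-hand side. Hence
$z_k=\mu(z_k\otimes1)=0$.

Suppose $k\in\{0,1\}$. Then $\partial_{y_{k+2}}$ kills $y_0$, $y_1$ and $y_k$, and
the same computation gives $z'_k=0$. In both cases $w_k=0$. As $k$ was arbitrary,
$w=0$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{interpolation}.} If a pair has the values $d$
and $d'$ at $i$, then $d-d'\in V_i\cap xV_ix^{-2}$. So $d=d'$ by Lemma
\ref{separation}.

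Put $\pi_i=y^i\otimes1-1\otimes y$, so that $V_i=\pi_i\cdot D$. For $i\ne j$ the
difference $\pi_j-\pi_i=(y^j-y^i)\otimes1$ is a unit of $R$. The elements
\[
e_i=\prod_{1\le j\le N,\ j\ne i}(\pi_j-\pi_i)^{-1}\pi_j\in R
\]
satisfy $e_i\equiv1\pmod{\pi_i}$, and $e_i\equiv0\pmod{\pi_j}$ for the other
$j\le N$. Therefore
\[
u=\sum_{i=1}^Ne_i\cdot d_i,\qquad v=\sum_{i=1}^Ne_i\cdot(x^{-1}d_ix^2)
\]
is the required pair. \qed

\section{\bf Proofs of the main theorems}

\noindent {\bf Proof of Theorem \ref{finite}.} Let
$\bar s=(u_1,v_1,\dots,u_k,v_k,q)$, and consider the following condition on
$\bar t=(t_1,\dots,t_k)$:
\begin{quote}
there are integers $1\le i\le N$ such that $q=y^N$ and, for each $j$, the pair
$(u_j,v_j)$ has the value $t_j$ at $i$.
\end{quote}
Represent an integer $n$ by $y^n$. By Lemma \ref{powers} and the four squares
theorem, the condition is expressed by a first-order formula
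$\psi_k(\bar t;\bar s,x,y)$ independent of $F$ and $X$. For arbitrary $a,b\in D$,
let $\mathcal S(a,b)$ be the family of subsets of $D^k$ defined by
$\psi_k(\bar t;\bar s,a,b)$ as $\bar s$ varies. By Theorem \ref{interpolation},
$\mathcal S(x,y)$ is exactly the family of finite subsets of $D^k$.

It remains to get rid of the special parameters $x,y$. Call $(a,b)$
\emph{admissible} if $\mathcal S(a,b)$ contains the empty set and is closed under
adjoining one element of $D^k$. This is a first-order condition. It implies that
$\mathcal S(a,b)$ contains all finite subsets, and $(x,y)$ satisfies it. Hence a
set is finite if and only if it belongs to $\mathcal S(a',b')$ for every
admissible $(a',b')$. Let $\varphi_k(\bar t;\bar s,a,b)$ say that
$\psi_k(\bar t;\bar s,a,b)$ holds, and that the set defined by
$\psi_k(\,\cdot\,;\bar s,a,b)$ belongs to $\mathcal S(a',b')$ for all admissible
$(a',b')$. Every set defined by $\varphi_k$ is finite, and every finite set occurs.
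\qed

\medskip

\noindent In any ring, call a $k$-ary relation \emph{coded} if it is defined by
$\varphi_k$ with some parameters. For a weak second-order formula $\Theta$, let
$\Theta^*$ be the first-order formula obtained by replacing each quantifier over
finite $k$-ary relations by quantifiers over the parameters of $\varphi_k$. By
Theorem \ref{finite}, $\Theta$ and $\Theta^*$ are equivalent in every free skew
field of rank at least two.

We use the standard expressive power of weak second-order logic over an infinite
ring, cf.\ \cite{Ba, KM2}. Natural numbers are finite sets up to bijection, and
their addition and multiplication are definable. Finite sequences, noncommutative
polynomials and matrices are finite tables. A sum or product of variable length is
described by the table of its partial results. In particular, one can quantify over
matrices of noncommutative polynomials with central coefficients, evaluate them,
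and say that they are full.

In other skew fields a coded set may be infinite. The next proposition excludes
this under a finiteness assumption.

\begin{proposition}\label{transfer}
For each weak second-order sentence $\Theta$ there is a first-order sentence
$\Theta^\#$ such that

\noindent a) $\Theta$ and $\Theta^\#$ are equivalent in every free skew field of
rank at least two;

\noindent b) if a skew field is finitely generated over its centre and satisfies
$\Theta^\#$, then it satisfies $\Theta$.
\end{proposition}

\begin{proof}
For a subset $A$ of a skew field, let $W(A)$ be the set of elements $d$ for which
there exist a finite set $B\ni d$, a linear order on $B$ and an injection $B\to A$
with the following property. Each element of $B$ lies in $A$, or is central, or is
a sum or a product of two earlier elements of $B$ (possibly equal), or is the
inverse of an earlier element of $B$. Let $\Gamma$ be the weak second-order
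sentence which says that for every finite set $A$ some element lies outside $W(A)$.

We claim that $\Gamma$ holds in $D$. Let $r(d)$ be the least number of pure tensors
whose sum is $\partial_xd$. Then $r$ vanishes on $F$, and
\[
r(a+b)\le r(a)+r(b),\qquad r(ab)\le r(a)+r(b),\qquad r(a^{-1})=r(a).
\]
If $A$ is finite and $r\le c$ on $A$, then $r\le2^{|A|}c$ on $W(A)$. On the other
hand $\partial_x(x^n)=\sum_{j=0}^{n-1}x^j\otimes x^{n-1-j}$, so $r(x^n)=n$. This
proves the claim.

Let $K\ge2$ bound the arities of the relation variables in $\Theta$. Let
$\Theta^\#$ be the conjunction of $\Theta^*$, $\Gamma^*$ and the following
first-order sentences, for $k\le K$:
\begin{itemize}
\item[(i)] the empty $k$-ary relation is coded, and a coded relation stays coded
when one tuple is adjoined;
\item[(ii)] each coordinate projection of a coded $k$-ary relation is a coded set.
\end{itemize}
Theorem \ref{finite} and the claim give a).

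For b), let $E$ be generated over its centre by a finite set $A_0$, and let $E$
satisfy $\Theta^\#$. By (i), all finite relations of arity at most $K$ are coded.
Suppose that some coded set $A$ is infinite. By (i) we may assume $A\supset A_0$.
Every $d\in E$ is obtained from $A_0$ and the centre in finitely many steps. These
steps give a finite ordered set $B$ as above, and $B$ injects into the infinite set
$A$. The set $B$, its order and the injection are finite, hence coded. So every $d$
satisfies the translation of ``$d\in W(A)$'', contrary to $\Gamma^*$.

Thus all coded sets are finite. By (ii), so are all coded relations of arity at
most $K$. Therefore $\Theta^*$ is equivalent to $\Theta$ in $E$.
\end{proof}

\noindent {\bf Proof of Theorem \ref{axiom}.} Let $C$ denote the centre of a skew
field $E$. Let $\Theta_m$ be the weak second-order sentence which says that $E$ is
noncommutative (hence infinite), and that there is $\bar a\in E^m$ such that
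\begin{itemize}
\item $L(\bar a)$ is invertible for every full matrix $L$ over
$C\langle x_1,\dots,x_m\rangle$;
\item every element of $E$ has the form
$\alpha(\bar a)L(\bar a)^{-1}\beta(\bar a)$, with $L$ full and with a row $\alpha$
and a column $\beta$ over $C\langle x_1,\dots,x_m\rangle$.
\end{itemize}
By (A), these two conditions mean that $x_j\mapsto a_j$ defines an isomorphism
$\ff C{x_1,\dots,x_m}\to E$. Proposition \ref{transfer} gives a) with
$\sigma_m=\Theta_m^\#$.

For b), let $F_0$ be the prime field of $F$. Since $F_0$ is perfect,
$F=F_0(t_1,\dots,t_n)(\xi)$, where the $t_j$ are algebraically independent and
$\xi$ is a root of an irreducible polynomial over $F_0(t_1,\dots,t_n)$. Let $\Xi$
say that the centre has the same characteristic as $F$, and is generated by $n$
algebraically independent elements and a root of this polynomial. This is a weak
second-order sentence, and it says that the centre is isomorphic to $F$. Now take
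$(\Theta_m\wedge\Xi)^\#$ with $m=|X|$. \qed

\medskip

\noindent {\bf Proof of Theorem \ref{tarski}.} Suppose that $D=\ff FX$ and
$D'=\ff{F'}{X'}$ are elementarily equivalent. By the translation
$\Theta\mapsto\Theta^*$ they satisfy the same weak second-order sentences.
Restricting all quantifiers to the centre shows that the same is true of $F$ and
$F'$.

If $|X|=m$ is finite, then $D'$ satisfies $\Theta_m$, so it is free of rank $m$
over $F'$. The set $X'$ is then finite. Otherwise some $\partial_t$ with $t\in X'$
would kill the $m$ generators, hence all of $D'$, while $\partial_tt\ne0$. By (C),
$|X'|=m$. The same argument applies with $X$ and $X'$ interchanged.

Conversely, suppose that the two conditions hold. Let $X$ be infinite and let
$X_0\subset X$ be countably infinite. Given finitely many elements of $\ff F{X_0}$
and one element of $\ff FX$, some permutation of $X$ fixes the former and moves the
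latter into $\ff F{X_0}$. By the Tarski--Vaught test, $\ff F{X_0}$ is an elementary
substructure of $\ff FX$. So we may assume that $X=X'$ is finite or countable. If
$F$ is finite, then $F\cong F'$ and we are done.

Let $F$ and $F'$ be infinite. Represent the elements of $\ff FX$ by triples
$(\alpha,L,\beta)$ as in (A). The sum and the product of $(\alpha,L,\beta)$ and
$(\alpha',L',\beta')$ are represented by
\[
\left((\alpha\ \ \alpha'),\begin{pmatrix}L&0\\0&L'\end{pmatrix},
\begin{pmatrix}\beta\\ \beta'\end{pmatrix}\right),\qquad
\left((\alpha\ \ 0),\begin{pmatrix}L&-\beta\alpha'\\0&L'\end{pmatrix},
\begin{pmatrix}0\\ \beta'\end{pmatrix}\right).
\]
A triple represents zero if and only if
$\left(\begin{smallmatrix}L&\beta\\ \alpha&0\end{smallmatrix}\right)$ is not full.
Hence each first-order sentence about $\ff FX$ is equivalent to a weak second-order
sentence about $F$, which does not depend on $F$. It follows that $D$ and $D'$ are
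elementarily equivalent. \qed

\medskip

\noindent {\bf Proof of Theorem \ref{hilbert}.} A polynomial equation over $\Z$ is
effectively equivalent to a system of equations of the forms $n_i=1$,
$n_i+n_j=n_k$ and $n_in_j=n_k$. By Lemma \ref{powers}, we can write down a
Diophantine sentence which holds in $D$ if and only if this system has a solution
in $\Z$.

Move the existential quantifiers to the front. For $a,b\in D$ we have
\[
(a=0\ \text{or}\ b=0)\iff ab=0,\qquad
(a=0\ \text{and}\ b=0)\iff a^2+xb^2=0.
\]
The second equivalence holds because the expansion \eqref{laurent} of a nonzero
square begins with an even power of $x$. So the sentence becomes a single equation
$P=0$. The first assertion now follows from the theorem of Davis, Putnam, Robinson
and Matiyasevich \cite{Mat}.

For the second assertion, every sentence of arithmetic can be effectively written
as a weak second-order sentence $\Theta$ about the infinite set $D$. It is true if
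and only if $D$ satisfies $\Theta^*$. \qed

\medskip

\noindent The same arguments describe some natural definable sets.

\begin{theorem}\label{definable}
Let $|X|=m$ be finite. Then

\noindent i) the set of free generating $m$-tuples of $D$ is definable without
parameters;

\noindent ii) the subring $F\langle X\rangle$ is definable in $D$ with the
parameters $X$;

\noindent iii) if $F$ is a prime field, then every orbit of $\operatorname{Aut}D$
on $D^k$ is definable without parameters.
\end{theorem}

\begin{proof}
For i), omit the quantifier over $\bar a$ in $\Theta_m$ and translate. For ii),
translate the statement that an element is the value at $X$ of a noncommutative
polynomial with central coefficients. For iii), write the entries of a tuple as
$\alpha_jL_j^{-1}\beta_j$. Its orbit consists of the values of these expressions at
all free generating $m$-tuples. Their coefficients lie in the prime field, so by i)
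this is a first-order condition.
\end{proof}

\noindent The equations in Theorem \ref{hilbert} use $x$ and $y$ as coefficients,
just as Hilbert's tenth problem for $F(t)$ uses $t$. We have not determined whether
equations with integer coefficients alone are decidable in $D$.

\section{\bf Acknowledgements}

\noindent Besides the idea taken from \cite{BY}, several devices are borrowed. The
form of Theorem \ref{tarski}, and the plan of proving it through weak second-order
logic, follow Bauval \cite{Ba} for polynomial rings and Kharlampovich and Myasnikov
\cite{KM2} for free algebras. Coding sequences by the Chinese remainder theorem
goes back to G\"odel. Derivations into $D\otimes_FD$ are a classical tool of Cohn
and Schofield \cite{C2, Sc}. The use of finite generation in Proposition
\ref{transfer} is in the spirit of the work of Kh\'elif and Nies on quasi-finite
axiomatizability, see \cite{Ni}.

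\end{document}
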